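\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\E{\mathbb E}
\def\F{\mathcal F}
\def\dd{\,\mathrm{d}}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\begin{center}
{\large\textbf{Random walks on compact groups: a necessary and sufficient condition for the central limit theorem}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine which random walks $S_k$ on a compact group satisfy the central limit theorem for the sums $\sum_{k=1}^N f(S_k)$ with every $p$-H\"older test function $f$, where $0<p<1$. This happens if and only if the mean occupation measure is within $o(N^{-1/2})$ of the Haar measure in the $p$-Wasserstein metric, and the normalized stationary variances converge. The law of the iterated logarithm and an almost sure approximation by a Wiener process then follow automatically. In particular, Borda's condition that the Wasserstein distances from $S_k$ to the Haar measure be summable, conjectured to be best possible, can be replaced by square summability, and the latter is sharp. For finitely supported walks on compact connected Lie groups we obtain an explicit Diophantine criterion.
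\end{abstract}

\section{Introduction}

Let $G$ be a second countable compact Hausdorff group with normalized Haar measure $\mu$, and fix a bi-invariant metric $\rho$ generating its topology. Given i.i.d.\ $G$-valued random variables $X_1,X_2,\dots$ with distribution $\nu$, put $S_k=X_1\cdots X_k$. Berger and Evans \cite{BE} showed that the sequence $S_k$ is almost surely equidistributed exactly when $\nu$ is \textit{adapted}, that is, when its support generates a dense subgroup. The next question is when the sums $\sum_{k=1}^N f(S_k)$ fluctuate like sums of independent variables. A discrete walk may never leave a set of Haar measure zero, so some regularity of $f$ is needed. Write $\F_p$ for the space of real $p$-H\"older functions with $\int_G f\dd\mu=0$, and $W_p$ for the $p$-Wasserstein metric.

\begin{thmletter}[Borda \cite{BO2}]\label{thmA}
Let $0<p\le1$, and suppose that $\sum_{k=1}^\infty W_p(\nu^{*k},\mu)<\infty$. Then for each $f\in\F_p$ there is a constant $\sigma\ge0$ such that
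\begin{equation}\label{CLT}
N^{-1/2}\sum_{k=1}^N f(S_k)\overset{d}{\to}\mathcal N(0,\sigma^2)
\end{equation}
and
\begin{equation}\label{LIL}
\limsup_{N\to\infty}\frac{\sum_{k=1}^N f(S_k)}{\sqrt{2N\log\log N}}=\sigma\qquad\mathrm{a.s.}
\end{equation}
\end{thmletter}

Borda conjectured that the summability condition is best possible. We show that it is not, and we find the exact condition for the central limit theorem (CLT) \eqref{CLT}. It involves the mean occupation measure and the stationary variance,
\[ \overline\nu_N=\frac1N\sum_{k=0}^{N-1}\nu^{*k},\qquad s_N^2=s_N^2(f)=\E\bigg(\sum_{k=0}^{N-1}f(US_k)\bigg)^2 . \]
Here $S_0$ is the identity element, and $U$ has distribution $\mu$ and is independent of the walk. We say that $f$ satisfies the \textit{invariance principles} with constant $\sigma$ if
\begin{equation}\label{FCLT}
N^{-1/2}\sum_{1\le k\le Nt}f(S_k)\overset{d}{\to}\sigma W(t)\qquad\text{in the Skorokhod space }D[0,1],
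\end{equation}
and an extension of the probability space carries a standard Wiener process $W$ such that
\begin{equation}\label{ASIP}
\sum_{k=1}^N f(S_k)=\sigma W(N)+o\big(\sqrt{N\log\log N}\big)\qquad\mathrm{a.s.}
\end{equation}
These imply \eqref{CLT} and \eqref{LIL}, respectively. Our main result is

\begin{thm}\label{main}
Let $0<p<1$. The following are equivalent.
\begin{enumerate}
\item[(i)] Every $f\in\F_p$ satisfies the central limit theorem \eqref{CLT} with some $\sigma\ge0$.
\item[(ii)] We have $W_p(\overline\nu_N,\mu)=o(N^{-1/2})$, and for every $f\in\F_p$ the sequence $s_N^2(f)/N$ has a finite limit.
\item[(iii)] Every $f\in\F_p$ satisfies the invariance principles with some $\sigma\ge0$.
\end{enumerate}
In this case $\sigma^2=\lim s_N^2(f)/N$. The implication (ii)$\Rightarrow$(iii) also holds for $p=1$.
\end{thm}

The walk need not be symmetric or aperiodic, and it starts from the identity. Note that the CLT for all of $\F_p$ forces the law of the iterated logarithm for all of $\F_p$. For $p=1$ the implication (i)$\Rightarrow$(ii) is false, as Section \ref{latticesection} shows. At this endpoint $W_1(\overline\nu_N,\mu)=O(N^{-1/2})$ is still necessary, but we obtain an exact criterion only for lattice walks on the torus.

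The sharp form of Theorem \ref{thmA} is the following integral test.

\begin{thm}\label{test}
Let $0<p\le1$. If $\sum_{k=1}^\infty W_p(\nu^{*k},\mu)^2<\infty$, then every $f\in\F_p$ satisfies the invariance principles.

Conversely, let $\delta_k$ be a positive nonincreasing sequence with $\delta_{2k}\gg\delta_k$ and $\sum_{k=1}^\infty\delta_k^2=\infty$. Then there exist a compact Abelian group with an invariant metric, a symmetric $\nu$ with $W_p(\nu^{*k},\mu)\le\delta_k$ for all $k\ge1$, and an $f\in\F_p$ such that $N^{-1/2}\sum_{k=1}^N f(S_k)$ is not tight.
\end{thm}

On Lie groups the criterion can be made explicit. If $G$ is a compact connected Lie group, then $G/[G,G]$ is a torus $\mathbb R^d/\mathbb Z^d$ with $d\ge0$. For $h\in\mathbb Z^d$ let $\widehat\nu(h)$ be the Fourier coefficient of the image of $\nu$ on this torus.

\begin{thm}\label{explicit}
Let $G$ be a compact connected Lie group with a bi-invariant Riemannian metric, let $\nu$ be adapted and finitely supported, and let $0<p<1$. Every $f\in\F_p$ satisfies \eqref{CLT} if and only if
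\begin{equation}\label{conda}
|h|^{2p}\,|1-\widehat\nu(h)|\to\infty\qquad\text{as }|h|\to\infty
\end{equation}
and
\begin{equation}\label{condb}
\sum_{j=0}^\infty4^{-jp}\max_{0<|h|\le2^j}\frac{1-|\widehat\nu(h)|^2}{|1-\widehat\nu(h)|^2}<\infty .
\end{equation}
\end{thm}

On $\mathrm U(n)$, for instance, the answer for an adapted walk depends only on the determinants of the steps. In the semisimple case $d=0$ both conditions are void, and the result is due to Borda \cite{BO3}. The main example of \cite{BO2} is the walk on $\mathbb R^d/\mathbb Z^d$ with steps $\pm\alpha_1,\dots,\pm\alpha_r$, where the vectors $\alpha_i$ form a badly approximable system. Theorem \ref{thmA} applies to it when $pr>2d$. We will see that the CLT holds for all of $\F_p$ precisely when $pr>d$, or when $p=1$ and $r=d$.

The sequence $xS_k$ is a Markov chain, and much is known when its starting point $x$ is random or typical. Gordin and Lif\v sic \cite{GL} treated stationary chains with a normal transition operator, which covers Abelian groups. Derriennic and Lin \cite{DL} and Cuny and Peligrad \cite{CP} gave versions for almost every $x$, and Czudek and Dolgopyat \cite{CD} studied smooth test functions on the circle. The theorem of Maxwell and Woodroofe \cite{MW} yields the stationary CLT if $\sum_k k^{-1/2}W_p(\nu^{*k},\mu)<\infty$, and Cuny and Merlev\`ede \cite{CM} extended their theorem to almost every $x$; see \cite{JT} for related Wasserstein criteria. The exponent $1/2$ is thus already visible in the general theory, through sufficient conditions. Necessary and sufficient conditions for the conditional CLT of one stationary sequence were found by Dedecker and Merlev\`ede \cite{DM} and by Wu and Woodroofe \cite{WW}; these include a hypothesis on conditional second moments. For limit theorems valid for all $L^2$ functions of a stationary chain, see Cuny and Lin \cite{CL}.

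Our proof of sufficiency starts from the martingale of \cite{WW}. The key observation is that the $L^2$-norm of the sum, viewed as a function of the starting point, is itself H\"older continuous. The Wasserstein bound can therefore be applied a second time, and it shows that this norm hardly depends on the starting point. This replaces the block couplings of \cite{BO2}. Necessity rests on the Baire category theorem and on the Schur property of the preduals of H\"older spaces, due to Kalton \cite{KA}.

Section \ref{results} fixes the notation and states the results in more detail. Theorems \ref{main} and \ref{test} are proved in Section \ref{general}, and the results on Lie groups in Section \ref{lie}.

\section{Main results}\label{results}

\subsection{Definitions and notation}

Let $0<p\le1$. We write $[g]_p=\sup_{x\ne y}|g(x)-g(y)|/\rho(x,y)^p$, and $\|g\|_q$ for the norm in $L^q(G,\mu)$. With the norm $[\cdot]_p$ the set $\F_p$ is a Banach space, and $\|g\|_\infty\ll[g]_p$ on $\F_p$. The distance $W_p(\nu_1,\nu_2)$ is the infimum of $\E\rho(X,Y)^p$ over all couplings $(X,Y)$ of $\nu_1$ and $\nu_2$. By Kantorovich duality,
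\[ W_p(\vartheta,\mu)=\sup\bigg\{\bigg|\int_G g\dd\vartheta\bigg|\,:\,g\in\F_p,\ [g]_p\le1\bigg\}. \]
Define the operators $Qg(x)=\E g(xX_1)$ and $V_n=I+Q+\cdots+Q^{n-1}$. Thus $Q^kg(x)=\E g(xS_k)$, and $Q$ does not increase $\|\cdot\|_\infty$, $\|\cdot\|_2$ or $[\cdot]_p$. Let
\[ \Delta_k=W_p(\nu^{*k},\mu),\qquad b_N=\max_{1\le n\le N}nW_p(\overline\nu_n,\mu). \]
The unit ball of $\F_p$ is invariant under translations, hence
\begin{equation}\label{duality}
\Delta_k=\sup_g\|Q^kg\|_\infty,\qquad b_N=\sup_g\max_{n\le N}\|V_ng\|_\infty,
\end{equation}
where $g$ runs over this ball. In particular $\Delta_k$ is nonincreasing. The relation $W_p(\overline\nu_N,\mu)=o(N^{-1/2})$ is equivalent to $b_N=o(\sqrt N)$.

The torus carries the Euclidean metric, $|\cdot|$ is the Euclidean norm, and $e(t)=e^{2\pi it}$. A trigonometric polynomial has degree at most $H$ if its frequencies satisfy $|h|\le H$.

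\subsection{H\"older test functions on a compact group}

The quantity $b_N$ is the largest bias of a sum of length at most $N$. The sum is asymptotically Gaussian as soon as its standard deviation dominates this bias, even if the variance is not linear in $N$.

\begin{thm}\label{single}
Let $0<p\le1$ and $f\in\F_p$.
\begin{enumerate}
\item[(i)] If $b_N=o(s_N)$, then $s_N^{-1}\sum_{1\le k\le Nt}f(S_k)\overset{d}{\to}W(t)$ in $D[0,1]$.
\item[(ii)] If $b_N=o(\sqrt N)$ and $s_N^2/N\to\sigma^2<\infty$, then $f$ satisfies the invariance principles with constant $\sigma$.
\end{enumerate}
\end{thm}

\begin{prop}\label{necessity}
Let $0<p\le1$, and suppose that every $f\in\F_p$ satisfies \eqref{CLT} with some $\sigma=\sigma(f)$. Then $b_N=O(\sqrt N)$. If $p<1$, then $b_N=o(\sqrt N)$, and $s_N^2(f)/N\to\sigma(f)^2$ for every $f\in\F_p$.
\end{prop}

Theorem \ref{main} follows at once from Theorem \ref{single} (ii) and Proposition \ref{necessity}.

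\subsection{Lie groups and lattice walks}\label{latticesection}

\begin{thm}\label{reduction}
Let $G$ be a compact connected Lie group with a bi-invariant Riemannian metric, let $\nu$ be adapted, and let $0<p<1$. The CLT holds for every $f\in\F_p$ if and only if the same is true for the image of the walk on the torus $G/[G,G]$.
\end{thm}

By a \textit{lattice walk} on $\mathbb R^d/\mathbb Z^d$ we mean a walk with
\[ X_1=Z_1\alpha_1+\cdots+Z_r\alpha_r+\mathbb Z^d, \]
where $\alpha_1,\dots,\alpha_r\in\mathbb R^d$, and $Z=(Z_1,\dots,Z_r)$ is a random vector in $\mathbb Z^r$ with $\E|Z|^2<\infty$ whose support generates $\mathbb Z^r$. Every finitely supported walk has this form: let the $\alpha_i$ be the atoms, and let $Z$ be a random basis vector. Theorem \ref{explicit} therefore follows from Theorem \ref{reduction} and

\begin{thm}\label{lattice}
Consider an adapted lattice walk on $\mathbb R^d/\mathbb Z^d$.
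\begin{enumerate}
\item[(i)] For $0<p<1$, every $f\in\F_p$ satisfies \eqref{CLT} if and only if \eqref{conda} and \eqref{condb} hold.
\item[(ii)] Every $f\in\F_1$ satisfies \eqref{CLT} if and only if $\inf_{h\ne0}|h|^2|1-\widehat\nu(h)|>0$.
\end{enumerate}
Under these conditions the invariance principles hold as well.
\end{thm}

Recall that $\alpha_1,\dots,\alpha_r$ is a \textit{badly approximable} system if for all $h\in\mathbb Z^d\setminus\{0\}$ we have $\max_i\mathrm{dist}(\langle h,\alpha_i\rangle,\mathbb Z)\gg|h|^{-d/r}$. Put $r^*=r$ if $\E Z=0$, and $r^*=r+1$ otherwise.

\begin{cor}\label{threshold}
Fix the distribution of $Z$, and let $0<p\le1$.
\begin{enumerate}
\item[(i)] If $pr^*<d$, or if $pr^*=d$ and $p<1$, then for every choice of $\alpha_1,\dots,\alpha_r$ the CLT fails for some $f\in\F_p$.
\item[(ii)] If $pr^*>d$, then for almost every $(\alpha_1,\dots,\alpha_r)$ the CLT holds for all $f\in\F_p$.
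\item[(iii)] If $\E Z=0$ and the system is badly approximable, then the CLT holds for all $f\in\F_p$ if and only if $pr>d$, or $p=1$ and $r=d$.
\end{enumerate}
\end{cor}

In case (iii) with $p=1$ and $r=d$, the proof will show that $b_N\ne o(\sqrt N)$. This is why Theorem \ref{main} is restricted to $p<1$.

\section{Random walks on general compact groups}\label{general}

Fix $0<p\le1$ and $f\in\F_p$. By scaling we may assume $[f]_p\le1$. Set
\[ T_n(x)=\sum_{k=0}^{n-1}f(xS_k),\qquad \phi_n(x)=\big(\E T_n(x)^2\big)^{1/2}, \]
so that $s_n=\|\phi_n\|_2$. The sum $\sum_{k=1}^nf(S_k)$ differs from $T_n(1)$ by at most $2\|f\|_\infty$, so we may work with the latter.

Since $\rho$ is right invariant, $|T_n(x)-T_n(y)|\le n\rho(x,y)^p$, and hence $[\phi_n]_p\le n$. Therefore the functions
\[ g_0=f,\qquad g_n=\frac{\phi_n^2-s_n^2}{2n\|\phi_n\|_\infty}\quad(n\ge1) \]
lie in the unit ball of $\F_p$; we put $g_n=0$ if $\phi_n=0$. By \eqref{duality},
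\begin{equation}\label{beta}
\beta_N:=\sup_{n\ge0}\max_{m\le N}\|V_mg_n\|_\infty\le b_N .
\end{equation}
We prove Theorem \ref{single} with $b_N$ replaced by the smaller quantity $\beta_N$; this will be needed for Theorem \ref{lattice} (ii). Note that $\|f\|_\infty\le\beta_N$.

\subsection{The variance}

Given $N$, let $u=N^{-1}\sum_{n=1}^NV_nf$ and $v=Q(u^2)-(Qu)^2$. Then
\[ M_n(x)=\sum_{k=0}^{n-1}\big(u(xS_{k+1})-Qu(xS_k)\big) \]
is a martingale in $n$ with predictable quadratic variation $\sum_{k<n}v(xS_k)$. Put $\overline v_N=\int_Gv\dd\mu=\|u\|_2^2-\|Qu\|_2^2$.

\begin{lem}\label{martingale}
The increments of $M_n(x)$ are bounded by $2\beta_N$. For $n\le N$ we have $|T_n(x)-M_n(x)|\le3\beta_N$, and
\[ \big|s_n-\sqrt{n\overline v_N}\big|\le3\beta_N,\qquad \big|s_n-\sqrt{n/N}\,s_N\big|\le6\beta_N . \]
\end{lem}

\begin{proof}
We have $\|u\|_\infty\le\beta_N$ and $f=u-Qu+N^{-1}QV_Nf$. Thus
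\[ T_n(x)-M_n(x)=u(x)-u(xS_n)+\frac1N\sum_{k=0}^{n-1}QV_Nf(xS_k), \]
and each of the three terms is bounded by $\beta_N$. Since $\E M_n(x)^2=V_nv(x)$ has integral $n\overline v_N$, the triangle inequality in $L^2$ gives the first estimate for $s_n$. Applying it to $n$ and to $N$ gives the second.
\end{proof}

In what follows $a_N$ denotes either $s_N$ or $s_N+\sqrt N$.

\begin{lem}\label{variance}
If $\beta_N=o(a_N)$, then $\max_{n\le N}\big\|\phi_n-\sqrt{n/N}\,s_N\big\|_\infty=o(a_N)$.
\end{lem}

\begin{proof}
Let $A_N=\max_{n\le N}\|\phi_n\|_\infty$, let $1\le m,n\le N$, and let $0\le k<m$. By the Markov property, the sum $\sum_{j=k}^{k+n-1}f(xS_j)$ has second moment $Q^k(\phi_n^2)(x)$. It differs from $T_n(x)$ by $\sum_{j=n}^{n+k-1}f(xS_j)-T_k(x)$, whose $L^2$-norm is at most $2A_m$. Hence each of the numbers $Q^k(\phi_n^2)(x)^{1/2}$, $0\le k<m$, is within $2A_m$ of $\phi_n(x)$, and so is their quadratic mean. The square of this mean is
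\[ \frac1mV_m(\phi_n^2)(x)=s_n^2+\frac{2n\|\phi_n\|_\infty}{m}V_mg_n(x). \]
Choose $m=\lceil\delta N\rceil$ with a fixed $0<\delta<1$. Using $|\sqrt a-\sqrt b|\le\sqrt{|a-b|}$, we get
\begin{equation}\label{key}
\max_{n\le N}\|\phi_n-s_n\|_\infty\le2A_m+(2A_N\beta_N/\delta)^{1/2}.
\end{equation}

By Lemma \ref{martingale}, $\max_{n\le N}s_n\le(1+o(1))a_N$ and $a_m\le(\sqrt\delta+o(1))a_N$. The last term in \eqref{key} is at most $A_N/2+\beta_N/\delta$. Hence $A_N\le(2+o(1))a_N+4A_m$. Taking $\delta=1/100$, we find
\[ \frac{A_N}{a_N}\le3+\frac12\cdot\frac{A_m}{a_m} \]
for all large $N$, so $A_N=O(a_N)$ by induction. Now let $\delta$ be arbitrary. The right-hand side of \eqref{key} is at most $(C\sqrt\delta+o(1))a_N$, with $C$ independent of $\delta$. The left-hand side is therefore $o(a_N)$, and Lemma \ref{martingale} completes the proof.
\end{proof}

\subsection{Approximation by a Wiener process}

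Let $T_N^*(x)=\max_{n\le N}|T_n(x)|$. The next lemma is a Markov chain version of the classical arguments of Ottaviani and Hoffmann-J\o rgensen.

\begin{lem}\label{tails}
Suppose that $\Pr(|T_n(x)|>K\sqrt n)\le1/4$ for all $n\ge1$ and $x\in G$. Then for every $\theta>0$, the expectation $\E\exp(\theta T_N^*(x)/\sqrt N)$ is bounded by a constant depending only on $\theta$, $K$ and $\|f\|_\infty$.
\end{lem}

\begin{proof}
The Markov property at the first time when $|T_n(x)|>2K\sqrt N$ gives
\[ \tfrac34\Pr\big(T_N^*(x)>2K\sqrt N\big)\le\Pr\big(|T_N(x)|>K\sqrt N\big)\le\tfrac14 . \]
When $|T_n(x)|$ first exceeds a level $t\ge0$, it is at most $t+\|f\|_\infty$. With $L=2K+\|f\|_\infty$, the Markov property at this time thus yields
\[ \Pr\big(T_N^*(x)>t+L\sqrt N\big)\le\tfrac13\Pr\big(T_N^*(x)>t\big). \]
Hence $\Pr(T_N^*(x)>jL\sqrt N)\le3^{-j}$ for all $j\ge0$. This proves the claim for $\theta=1/L$, with an absolute constant $C$.

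For general $\theta$ let $\ell=\lceil2\theta^2L^2\rceil$. The case $N<\ell$ is trivial. Otherwise cover $[0,N)$ by $\ell$ consecutive blocks of length $m=\lceil N/\ell\rceil$, and note that $\theta/\sqrt N\le1/(L\sqrt m)$. Since $T_N^*(x)$ is at most the sum of the $\ell$ block maxima, successive conditioning gives the bound $C^\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
Take $a_N=s_N$ in case (i) and $a_N=s_N+\sqrt N$ in case (ii). Then $\beta_N=o(a_N)$, and $s_N/a_N$ has a limit $c$. Let $w=v-s_N^2/N$. Lemma \ref{martingale} gives $|\sqrt{V_nv}-\phi_n|\le3\beta_N$ for $n\le N$, so by Lemma \ref{variance},
\[ \eta_N:=\max_{n\le N}\|V_nw\|_\infty=o(a_N^2). \]
As $v\ge0$, we have $|w|\le w+2s_N^2/N$. Therefore for $n\le N$ and all $x$,
\[ \begin{split} \E\bigg(\sum_{k<n}w(xS_k)\bigg)^2&\le2\sum_{k<n}\E\big[w(xS_k)\,V_{n-k}w(xS_k)\big]\\ &\le2\eta_N(\eta_N+2s_N^2)=o(a_N^4). \end{split} \]
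Let $x_N\in G$ be an arbitrary sequence. We have shown that the martingales $M_{\lfloor Nt\rfloor}(x_N)/a_N$ have uniformly small increments, and that their predictable quadratic variation tends to $c^2t$ in probability for each $t\in[0,1]$. By the functional CLT for martingale arrays \cite{DR} (or by Doob's inequality if $c=0$), they converge to $cW(t)$. By Lemma \ref{martingale},
\begin{equation}\label{uniform}
T_{\lfloor Nt\rfloor}(x_N)/a_N\overset{d}{\to}cW(t)\qquad\text{in }D[0,1].
\end{equation}
This proves (i), as well as \eqref{FCLT} in case (ii).

It remains to prove \eqref{ASIP} in case (ii). We use conditional quantile couplings, in the spirit of Berkes and Philipp \cite{BP}. Lemma \ref{variance} gives $\|\phi_n\|_\infty\ll\sqrt n$, so Lemma \ref{tails} applies by the Chebyshev inequality. Let $F_{m,x}$ be the distribution function of $T_m(x)/\sqrt m$, and let $\Phi$ be the standard normal distribution function. By \eqref{uniform}, for every sequence $x_m$ the quantile functions $F_{m,x_m}^{-1}$ converge to $\sigma\Phi^{-1}$ pointwise on $(0,1)$. Lemma \ref{tails} provides uniform integrability, hence for every $\theta>0$,
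\begin{equation}\label{quantile}
\sup_{x\in G}\int_0^1\exp\big(\theta|F_{m,x}^{-1}(t)-\sigma\Phi^{-1}(t)|\big)\dd t\to1\qquad\text{as }m\to\infty .
\end{equation}

For $j\ge2$ let $L_j$ be the power of $2$ with $\log(j+3)\le L_j<2\log(j+3)$. Cut $[2^j,2^{j+1})$ into $L_j$ blocks of length $m_j=2^j/L_j$, and call these the blocks of level $j$. Enumerate all blocks in increasing order as $[n_i,n_{i+1})$. For a block of level $j$ put
\[ Y_i=m_j^{-1/2}\sum_{n_i\le k<n_{i+1}}f(S_k),\qquad F_i=F_{m_j,S_{n_i}} . \]
Let $U_1,U_2,\dots$ be i.i.d.\ uniform variables on $(0,1)$, independent of the walk, and let $\mathcal G_i$ be generated by $X_1,\dots,X_{n_i},U_1,\dots,U_{i-1}$. Given $\mathcal G_i$, the variable $Y_i$ has distribution function $F_i$. Hence
\[ \Theta_i=F_i(Y_i-)+U_i\big(F_i(Y_i)-F_i(Y_i-)\big) \]
is uniform on $(0,1)$, independent of $\mathcal G_i$ and $\mathcal G_{i+1}$-measurable, and $Y_i=F_i^{-1}(\Theta_i)$ a.s. The variables $\zeta_i=\Phi^{-1}(\Theta_i)$ are thus i.i.d.\ standard normal. Adding independent Brownian bridges, we obtain a Wiener process with $W(n_{i+1})-W(n_i)=\sqrt{m_j}\,\zeta_i$.

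Let $\varepsilon>0$ and $\theta=3/\varepsilon$. By \eqref{quantile} and successive conditioning, for large $j$
\[ \Pr\bigg(\sum_{i\text{ of level }j}|Y_i-\sigma\zeta_i|>\varepsilon L_j\bigg)\le(2e^{-3})^{L_j}\le j^{-2}. \]
By Lemma \ref{tails}, the probability that the partial sums oscillate by more than $2\varepsilon L_j\sqrt{m_j}$ within some block of level $j$ is $O(L_je^{-3L_j})$. The same bound holds for $W$. These probabilities are summable in $j$. By the Borel--Cantelli lemma, the difference of $T_n(1)$ and $\sigma W(n)$ therefore oscillates by $o(L_j\sqrt{m_j})=o(\sqrt{2^j\log j})$ on $[2^j,2^{j+1}]$ a.s. Summing over $j$ gives \eqref{ASIP}.
\end{proof}

\subsection{Necessity}

The following lemma is a special case of a theorem of Kalton \cite{KA}. We include a proof.

\begin{lem}\label{schur}
Let $0<p<1$, and let $\vartheta_N$ be finite signed Borel measures on $G$ of total mass zero. If $\vartheta_N(g)=\int_Gg\dd\vartheta_N\to0$ for every $p$-H\"older function $g$, then $\sup_{[g]_p\le1}|\vartheta_N(g)|\to0$.
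\end{lem}

\begin{proof}
Suppose not. Along a subsequence we then have $\vartheta_N(\psi_N)\ge4\eta>0$ with $\psi_N\in\F_p$ and $[\psi_N]_p\le1$. By the Arzel\`a--Ascoli theorem we may assume that $\psi_N\to\psi\in\F_p$ uniformly. Replacing $\psi_N$ by $(\psi_N-\psi)/2$, we get for large $N$
\[ [\psi_N]_p\le1,\qquad \vartheta_N(\psi_N)>\eta,\qquad \|\psi_N\|_\infty\to0 . \]
The function $x\mapsto\inf_y(\psi_N(xy)+L\rho(y,1))$ is $L$-Lipschitz and has $p$-H\"older constant at most $1$. It tends to $\psi_N$ uniformly as $L\to\infty$. We may thus also assume that each $\psi_N$ is Lipschitz, with some constant $L_N$. Then for $t=\rho(x,y)>0$,
\begin{equation}\label{quotient}
\frac{|\psi_N(x)-\psi_N(y)|}{t^p}\le\min\big\{1,\ L_Nt^{1-p},\ 2\|\psi_N\|_\infty t^{-p}\big\}.
\end{equation}

Put $t_0=\infty$. Taking first $N_i$ large and then $t_i>0$ small, we can choose inductively $N_1<N_2<\cdots$ and $t_1>t_2>\cdots$ such that
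\begin{enumerate}
\item[(a)] for $N=N_i$ the quotient in \eqref{quotient} is at most $2^{-i}$ unless $t_i\le t<t_{i-1}$;
\item[(b)] $|\vartheta_{N_i}(\psi_{N_1}+\cdots+\psi_{N_{i-1}})|\le\eta/4$;
\item[(c)] $\|\psi_{N_i}\|_\infty\le2^{-i}$, and $|\vartheta_{N_\ell}(\psi_{N_i})|\le2^{-i}\eta/4$ for all $\ell<i$.
\end{enumerate}
The function $g=\sum_i\psi_{N_i}$ satisfies $[g]_p\le2$ by (a). By (b) and (c), $\vartheta_{N_i}(g)\ge\eta/2$ for all $i$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{necessity}]
For $K\in\mathbb N$, consider the set of all $f\in\F_p$ such that $\Pr(|T_n(1)|>K\sqrt n)\le1/8$ for all $n$. These sets are closed by the Fatou lemma, and they cover $\F_p$ by tightness. By the Baire category theorem one of them contains a ball. Taking differences and rescaling, we find a constant $K$ such that $\Pr(|T_n(1)|>K\sqrt n)\le1/4$ for all $n$ and all $f$ in the unit ball of $\F_p$. This ball is invariant under left translations, so the same bound holds for $T_n(x)$ with any $x$.

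Lemma \ref{tails} now applies uniformly on the unit ball. As $V_nf(x)=\E T_n(x)$, we get $b_N=O(\sqrt N)$ from \eqref{duality}. Moreover the first two moments converge in \eqref{CLT}, that is,
\[ V_Nf(1)/\sqrt N\to0,\qquad \phi_N(1)^2/N\to\sigma(f)^2 . \]
Let $p<1$. The first relation shows that Lemma \ref{schur} applies to $\vartheta_N=\sqrt N(\overline\nu_N-\mu)$, and so $b_N=o(\sqrt N)$. Lemma \ref{variance} then gives $|\phi_N(1)-s_N|=o(s_N+\sqrt N)$. Together with the second r2elation this yields $s_N^2/N\to\sigma(f)^2$.
\end{proof}

\subsection{The integral test}

\begin{proof}[Proof of Theorem \ref{test}]
Suppose that $\sum_k\Delta_k^2<\infty$. Since $\Delta_k$ is nonincreasing, $\Delta_k=o(k^{-1/2})$, and $b_N\le\sum_{k<N}\Delta_k=o(\sqrt N)$. For integers $a,b\ge0$, the invariance of $\mu$ gives
\[ \int_Gf\cdot Q^{a+b}f\dd\mu=\int_G\E f(xS_a^{-1})\cdot\E f(xS_b)\dd\mu(x). \]
Inversion is an isometry of $G$, so $y\mapsto f(xy^{-1})$ lies in the unit ball of $\F_p$. The right-hand side is thus at most $\Delta_a\Delta_b$ in absolute value. Hence $|\int_Gf\cdot Q^kf\dd\mu|\le\Delta_{\lfloor k/2\rfloor}^2$, which is summable. It follows that
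\begin{equation}\label{cov}
\frac{s_N^2}{N}=\|f\|_2^2+2\sum_{k=1}^{N-1}\Big(1-\frac kN\Big)\int_Gf\cdot Q^kf\dd\mu
\end{equation}
converges, and Theorem \ref{single} (ii) applies.

For the converse, replace $\delta_k$ by $\min\{\delta_k,k^{-1/2}\}$. This preserves the hypotheses, because by Cauchy condensation $\sum_k\delta_k^2=\infty$ is equivalent to $\sum_j4^jt_j^2=\infty$, where $t_j=\delta_{4^j}$. Let $G=\prod_{j\ge1}\mathbb Z/2\mathbb Z$, with the ultrametric $\rho(x,y)=t_j^{1/p}$, where $j$ is the first index with $x_j\ne y_j$. To generate a step, choose an integer $L\ge0$ with $\Pr(L\ge j)=4^{-j}$. Let the first $L$ coordinates be uniformly distributed and the others zero.

Condition on the largest value $L^*$ of $L$ in the first $k$ steps. Then the first $L^*$ coordinates of $S_k$ are uniformly distributed, so $\Delta_k\le\E t_{L^*+1}$. For $4^{J-1}\le k<4^J$, the assumption $\delta_{2k}\gg\delta_k$ gives
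\[ \Delta_k\le t_J+\sum_{j<J}t_je^{-k/4^j}\ll t_J\le\delta_k . \]
Multiplying the metric by a constant removes the implied constant.

Let $c_j=t_j-t_{j+1}\ge0$ and $f(x)=\sum_jc_j(-1)^{x_j}$. As $\sum_{i\ge j}c_i=t_j$, we have $f\in\F_p$. The identity $2^jt_j=\sum_{i\ge j}2^{j-i}2^ic_i$ and Young's inequality show that $\sum_j4^jc_j^2=\infty$. The characters $(-1)^{x_j}$ are orthonormal eigenfunctions of $Q$ with eigenvalues $z_j=1-4^{-j}$. By \eqref{cov} and the Fatou lemma,
\[ \liminf_{N\to\infty}\frac{s_N^2}{N}\ge\sum_jc_j^2\,\frac{1+z_j}{1-z_j}\ge\sum_j4^jc_j^2=\infty . \]
On the other hand $b_N\ll\sqrt N$. By Theorem \ref{single} (i), $T_N(1)/s_N$ is asymptotically standard normal, so $T_N(1)/\sqrt N$ is not tight.
\end{proof}

\section{Random walks on Lie groups}\label{lie}

\subsection{The torus}

Consider an adapted lattice walk on $\mathbb R^d/\mathbb Z^d$. Implied constants may depend on the walk and on $p$. For $h\ne0$ and $H\ge1$ set
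\[ \lambda(h)=|1-\widehat\nu(h)|,\qquad \omega(h)=\frac{1-|\widehat\nu(h)|^2}{|1-\widehat\nu(h)|^2},\qquad \Lambda(H)=\min_{0<|h|\le2H}\lambda(h). \]
We have $0<\lambda(h)\le2$ by adaptedness, and $\omega(h)\le2/\lambda(h)$.

The Jackson kernels give nonnegative trigonometric polynomials $K_j$ of degree at most $2^j$ and integral $1$, with $\int\rho(y,0)K_j(y)\dd y\ll2^{-j}$. Every $g\in\F_p$ is the sum of $P_0=g*K_0$ and $P_j=g*(K_j-K_{j-1})$, $j\ge1$. These polynomials have mean zero, and
\begin{equation}\label{jackson}
\|P_j\|_\infty\ll2^{-jp}[g]_p,\qquad\sum_{|h|>2^j}|\widehat g(h)|^2\ll4^{-jp}[g]_p^2 .
\end{equation}
If $p=1$, then also $\|P_j\|_2\ll2^{-j}\|\nabla g\|_2$.

Let $\theta(h)\in[-1/2,1/2)^r$ be the reduction of $(\langle h,\alpha_i\rangle)_{i\le r}$ modulo $\mathbb Z^r$. For $\theta\in\mathbb R^r$ put $q(\theta)=|\langle\E Z,\theta\rangle|+|\theta|^2$. The sets $C_t=\{q\le t\}$ are symmetric convex bodies, and $C_{yt}\subseteq yC_t$ for $y\ge1$. The packing argument in the next lemma adapts one from \cite{BO2}.

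\begin{lem}\label{packing}
We have $\lambda(h)\asymp q(\theta(h))$. There is a constant $c>0$ such that for every $H\ge1$ the sets $\theta(h)+\frac12C_{c\Lambda(H)}$, $|h|\le H$, are disjoint. For $y\ge1$, the number of $h$ with $0<|h|\le H$ and $\lambda(h)\le y\Lambda(H)$ is $O(y^r)$.
\end{lem}

\begin{proof}
Let $\varphi(\theta)=\E e(\langle\theta,Z\rangle)$, so that $\lambda(h)=|1-\varphi(\theta(h))|$. Taylor's formula gives $\varphi(\theta)=1+2\pi i\langle\E Z,\theta\rangle+O(|\theta|^2)$ on $\mathbb R^r$, hence $|1-\varphi|\ll q$. Choose finitely many points $z_\ell$ in the support of $Z$ which generate $\mathbb Z^r$. Each basis vector is an integer combination of them. Thus on $[-1/2,1/2)^r$,
\[ \mathrm{Re}(1-\varphi(\theta))\gg\sum_\ell\mathrm{dist}(\langle\theta,z_\ell\rangle,\mathbb Z)^2\gg|\theta|^2 . \]
Together with Taylor's formula, this gives $|1-\varphi|\gg q$ on the same cube.

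If $h\ne h'$ and $|h|,|h'|\le H$, then $\Lambda(H)\le\lambda(h-h')\ll q(\theta(h)-\theta(h'))$ by periodicity. This proves disjointness. The sets with $\lambda(h)\le y\Lambda(H)$ lie in a dilate of $C_{c\Lambda(H)}$ by a factor $O(y)$, and a comparison of volumes gives the last claim.
\end{proof}

Define the smoothing operator $R_m=(V_m/m)^r$. From the identities $I-R_m=(I-V_m/m)\sum_{i<r}(V_m/m)^i$ and $V_N(I-Q^k)=(I-Q^N)V_k$ we get, for any bounded $g$,
\begin{equation}\label{smooth}
\|V_N(I-R_m)g\|_\infty\le2r\max_{k<m}\|V_kg\|_\infty .
\end{equation}

\begin{lem}\label{poly}
Let $P$ be a mean zero trigonometric polynomial of degree at most $H$. For all $m,N\ge1$,
\[ \|R_mP\|_\infty\ll(m\Lambda(H))^{-r}\|P\|_2,\qquad \|V_NP\|_\infty\ll\min\{N,1/\Lambda(H)\}\,\|P\|_\infty . \]
\end{lem}

\begin{proof}
The Fourier multiplier of $R_m$ at $h$ is at most $(2/(m\lambda(h)))^r$ in absolute value. Splitting the values of $\lambda(h)$ into dyadic ranges, Lemma \ref{packing} gives $\sum_{0<|h|\le H}\lambda(h)^{-2r}\ll\Lambda(H)^{-2r}$. The first estimate follows by the Cauchy--Schwarz inequality.

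Take $m=\lceil C/\Lambda(H)\rceil$ with a large constant $C$. The first estimate, applied to $V_NP$, gives $\|R_mV_NP\|_\infty\le\frac12\|V_NP\|_\infty$. By \eqref{smooth},
\[ \|V_NP\|_\infty\le\tfrac12\|V_NP\|_\infty+2rm\|P\|_\infty . \]
Along with the trivial bound $N\|P\|_\infty$, this proves the second estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lattice}]
We first estimate $b_N$. By \eqref{jackson} and Lemma \ref{poly},
\begin{equation}\label{upper}
b_N\ll\sum_{j\ge0}2^{-jp}\min\{N,1/\Lambda(2^j)\}.
\end{equation}
If $\lambda(h)\gg|h|^{-2p}$, this gives $b_N=O(\sqrt N)$. If \eqref{conda} holds, then $1/\Lambda(2^j)=o(4^{jp})$, and it gives $b_N=o(\sqrt N)$.

For a lower bound, note that the real and imaginary parts of $|h|^{-p}e(\langle h,x\rangle)$ have bounded norm in $\F_p$. For $N=\max\{1,\lfloor1/\lambda(h)\rfloor\}$, the inequality $|\widehat\nu(h)^k-1|\le k\lambda(h)$ gives $|\sum_{k<N}\widehat\nu(h)^k|\ge N/2$. Thus for this $N$,
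\begin{equation}\label{lower}
b_N/\sqrt N\gg\big(|h|^{2p}\lambda(h)\big)^{-1/2}.
\end{equation}
If $|h|^{2p}\lambda(h)$ stays bounded along a sequence $|h|\to\infty$, then the corresponding $N$ tends to infinity. Consequently $b_N=o(\sqrt N)$ is equivalent to \eqref{conda}, and $b_N=O(\sqrt N)$ is equivalent to $\lambda(h)\gg|h|^{-2p}$.

Next we find the variance. By the Parseval formula,
\[ \overline v_N=\sum_{h\ne0}|\widehat f(h)|^2\omega(h)\,\bigg|1-\frac1N\sum_{n=1}^N\widehat\nu(h)^n\bigg|^2 . \]
The last factor is at most $4$ and tends to $1$. Hence by Lemma \ref{martingale}, whenever $\beta_N=o(\sqrt N)$,
\begin{equation}\label{sigma}
\lim_{N\to\infty}\frac{s_N^2}{N}=\sum_{h\ne0}|\widehat f(h)|^2\omega(h)\in[0,\infty].
\end{equation}

\textit{Proof of (i).} By Theorem \ref{main} and the above, it remains to show that the series in \eqref{sigma} is finite for all $f\in\F_p$ if and only if \eqref{condb} holds. Sufficiency follows from \eqref{jackson}. For necessity, let $h_j$ attain the $j$th maximum in \eqref{condb}, and put
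\[ f(x)=\sum_{j\ge0}2^{-jp}\cos(2\pi\langle h_j,x\rangle). \]
This function is in $\F_p$, because $\sum_j2^{-jp}\min\{1,2^jt\}\ll t^p$ when $p<1$. All coefficients are positive, so the series in \eqref{sigma} is at least $\frac14\sum_j4^{-jp}\omega(h_j)$, even if some $h_j$ coincide.

\textit{Proof of (ii).} Necessity follows from Proposition \ref{necessity} and \eqref{lower}. Suppose that $\lambda(h)\gg|h|^{-2}$, and let $f\in\F_1$ with $[f]_1\le1$. As $\omega(h)\ll|h|^2$, the series in \eqref{sigma} is $O(\|\nabla f\|_2^2)$. By Theorem \ref{single} (ii), in the form proved in Section \ref{general}, it suffices to show $\beta_N=o(\sqrt N)$.

Let $g\in\F_1$ with $[g]_1\le2$, let $0<\delta<1$, and put $m=\lceil\delta N\rceil$. By \eqref{smooth} and \eqref{upper}, $\|V_N(I-R_m)g\|_\infty\ll\sqrt m$. Expand $V_NR_mg=\sum_jV_NR_mP_j$. By the second estimate of Lemma \ref{poly}, the terms with $2^j\le\delta\sqrt N$ or $2^j\ge\sqrt N/\delta$ contribute $O(\delta\sqrt N)$. For each of the $O(1+\log(1/\delta))$ remaining terms, the first estimate gives
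\[ \|V_NR_mP_j\|_\infty\ll N(m4^{-j})^{-r}2^{-j}\|\nabla g\|_2\le\delta^{-3r-1}\|\nabla g\|_2\sqrt N . \]
Altogether, with $C$ independent of $\delta$,
\begin{equation}\label{lipschitz}
\|V_Ng\|_\infty\le\big(C\sqrt\delta+C_\delta\|\nabla g\|_2\big)\sqrt N+C .
\end{equation}

We apply this to the functions $g_n$ in \eqref{beta}. The triangle inequality for difference quotients gives $\|\nabla\phi_n\|_2^2\le\E\|\nabla T_n\|_2^2$. Therefore for $n\ge1$,
\[ \|\nabla g_n\|_2^2\le\frac{\|\nabla\phi_n\|_2^2}{n^2}\le4\pi^2\sum_{h\ne0}|h|^2|\widehat f(h)|^2\,\E\bigg|\frac1n\sum_{k<n}e(\langle h,S_k\rangle)\bigg|^2 . \]
The expectation is at most $\min\{1,4/(n\lambda(h))\}$, so $\|\nabla g_n\|_2\to0$ by dominated convergence. Given $\eta>0$, only finitely many $g_n$ have $\|\nabla g_n\|_2>\eta$. From each of these subtract $g_n*K_j$, with $j$ so large that the gradient of the difference has $L^2$-norm at most $\eta$. By Lemma \ref{poly}, the subtracted polynomials contribute a bounded amount to $\beta_N$. Now \eqref{lipschitz} yields $\limsup_N\beta_N/\sqrt N\le C\sqrt\delta+C_\delta\eta$. Let $\eta\to0$, and then $\delta\to0$.

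In both cases the invariance principles come from Theorem \ref{single} (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{threshold}]
If the walk is not adapted, then a nontrivial character equals $1$ along it, and the CLT fails. Assume that it is adapted. For bounded $t$ the volume of $C_t$ is of order $t^{r^*/2}$. The disjoint sets of Lemma \ref{packing} lie in a fixed bounded region, so $H^d\Lambda(H)^{r^*/2}\ll1$. Thus $\lambda(h)\ll|h|^{-2d/r^*}$ for infinitely many $h$. By Theorem \ref{lattice}, this proves (i). By \eqref{lower}, it also shows that $b_N\ne o(\sqrt N)$ when $p=1$ and $r^*=d$.

If the $\alpha_i$ are independent and uniformly distributed on the torus, then $\theta(h)$ is uniformly distributed on the cube for each $h\ne0$. By the Borel--Cantelli lemma, $\lambda(h)\gg|h|^{-2p'}$ a.s.\ for every $p'>d/r^*$. Take $p'<p$. As $\omega\le2/\lambda$, the conditions of Theorem \ref{lattice} hold, which proves (ii). In case (iii) we have $\lambda(h)\gg|h|^{-2d/r}$, and the claim follows in the same way together with (i).
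\end{proof}

\subsection{Reduction to the torus}

We use two published results. Stromberg \cite{ST} proved that $\nu^{*k}\to\mu$ weakly if $\nu$ is adapted and is not supported on a coset of a proper closed normal subgroup. Borda \cite[Corollary 2]{BO3}, building on Varj\'u \cite{VA}, proved that on a compact connected semisimple Lie group this weak convergence implies $W_1(\nu^{*k},\mu)\ll\exp(-ck^{1/3})$ with some $c>0$. Below $c$ denotes positive constants which may change from line to line.

\begin{proof}[Proof of Theorem \ref{reduction}]
Equip $G/[G,G]$ with the quotient metric, which is equivalent to the Euclidean one. H\"older functions on the quotient lift to $G$, so one implication is trivial. For the other, we may assume that $G$ is not Abelian. Let $f\in\F_p$ with $[f]_p\le1$. Write $f=f'+f''$, where $f'(x)$ is the average of $f$ over the coset $x[G,G]$. Then $[f']_p\le1$ on the quotient, and $f''$ has no Fourier component in a one-dimensional representation. We claim that, uniformly in $f$,
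\begin{equation}\label{decay}
\|Q^kf''\|_\infty\ll\exp(-ck^{1/4}).
\end{equation}

The quotient $G'$ of $G$ by its center is semisimple, and the image of $\nu$ on $G'$ is adapted. If this image were supported on a coset of a closed normal subgroup, then the corresponding quotient of $G'$ would be Abelian, hence trivial. The two results above thus apply on $G'$.

Let $\pi$ be an irreducible unitary representation of $G$ of dimension at least $2$, with Laplace eigenvalue $\kappa_\pi\le R$, where $R\ge2$. For unit vectors $\xi,\zeta$, the function $|\langle\pi(x)\xi,\zeta\rangle|^2$ descends to $G'$. It has Lipschitz constant $O(\sqrt R)$ and mean $1/\dim\pi\le1/2$. Hence
\[ |\langle\E\pi(S_k)\xi,\zeta\rangle|^2\le\E|\langle\pi(S_k)\xi,\zeta\rangle|^2\le\tfrac12+O\big(\sqrt R\exp(-ck^{1/3})\big), \]
which is at most $3/4$ for $k=\lceil C\log^3R\rceil$ with a large constant $C$. Since $\E\pi(S_k)=(\E\pi(X_1))^k$, its operator norm is $O(\exp(-ck/\log^3R))$ for all $k$.

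Convolving $f''$ with the heat kernel at time $1/R$ changes it by $O(R^{-p/2})$ in the uniform norm. So the part of $f''$ with $\kappa_\pi>R$ has $L^2$-norm $O(R^{-p/2})$. The choice $\log R=k^{1/4}$ gives $\|Q^kf''\|_2\ll\exp(-ck^{1/4})$. Every $g\in\F_p$ with $[g]_p\le2$ satisfies $\|g\|_2^2\gg\|g\|_\infty^{2+(\dim G)/p}$, as one sees by integrating over a ball around a maximum point of $|g|$. This proves \eqref{decay}.

By \eqref{decay}, the quantity $b_N$ on $G$ is at most $b_N$ on the torus plus a constant. By \eqref{decay} and \eqref{cov}, the sequence $s_N^2(f'')/N$ converges. The functions $Q^kf'$ and $Q^\ell f''$ are orthogonal for all $k,\ell\ge0$, so $s_N^2(f)=s_N^2(f')+s_N^2(f'')$. Thus condition (ii) of Theorem \ref{main} on the torus implies the same condition on $G$.
\end{proof}

\end{document}
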